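\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Weak Hardy-Type Spaces Associated with Ball Quasi-Banach
Function Spaces: A Short Proof of the Atomic and Molecular Characterizations
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 42B30;
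Secondary 42B25, 42B35, 46E30.\endgraf
\emph{Key words and phrases}. weak Hardy space, ball quasi-Banach function space,
atom, molecule, Whitney covering, mollifier.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Wang, Yang and Yuan characterized, by atoms and by molecules, the weak Hardy
space $WH_X(\rn)$ built on a ball quasi-Banach function space $X$. This article gives
a short, self-contained proof of both characterizations. The atoms come from an
explicit formula in which each Whitney piece of a distribution is mollified at its own
scale. No reproducing formula, density argument or compactness argument is needed, and
the only hypothesis on $X$ in this direction is $1\notin X$. In the converse direction,
atoms and molecules are handled together by one estimate and an elementary summation.
\end{abstract}

\tableofcontents

\section{Introduction}

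The real-variable theory of the Hardy spaces $H^p(\rn)$ rests on the maximal functions
of Fefferman and Stein \cite{FS} and on the atomic decomposition of Coifman \cite{Co}
and Latter \cite{La}. Sawano et al. \cite{SHYY} extended this theory by replacing
$L^p(\rn)$ with a ball quasi-Banach function space $X$. Their setting covers weighted,
variable and mixed-norm Lebesgue spaces, as well as Orlicz and Morrey spaces.

Weak Hardy spaces arise in real interpolation \cite{FRS} and in endpoint estimates for
singular integrals. Their atomic decompositions are due to R. Fefferman and Soria
\cite{FSo} and to Liu \cite{Liu}. Zhang, Wang, Yang and Yuan \cite{Z} defined the weak
Hardy space $WH_X(\rn)$ over a general $X$. Their central result is its atomic
characterization, which consists of a decomposition theorem \cite[Theorem 4.2]{Z} and a
reconstruction theorem \cite[Theorem 4.7]{Z}. Its molecular form is
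\cite[Theorems 5.2 and 5.3]{Z}. We prove all four statements, under the same or weaker
hypotheses. No result of \cite{Z} is used. The theorems of \cite{Z} on other maximal
functions and on Calder\'on--Zygmund operators are not treated here.

The difficulty in the decomposition is that $WH_X(\rn)$ has no convenient dense class
of functions, so one has to work with an arbitrary distribution. There are two standard
routes. The first, due to Calder\'on \cite{Ca}, cuts a reproducing formula into regions
of the upper half-space. It is followed in \cite{Z}, where it also requires the
equivalence of several maximal functions, the Alaoglu theorem, a Campanato-type space
and a concavity assumption on $X$. For $H^p(\rn)$, Wilson \cite{W} gave a very short
argument of this kind which yields $L^2$-atoms. Dekel et al. \cite{DKKP} obtained
bounded atoms from a discrete reproducing formula, through a case analysis of the
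regions. The second route subtracts Calder\'on--Zygmund decompositions at consecutive
heights and restores the moments by weighted polynomial projections and correction
terms; see \cite[Chapter III, Section 2]{St}. Calder\'on--Zygmund decompositions were
applied to distributions in weak Hardy spaces by He \cite{He} and by Sun, Yang and Yuan
\cite{SYY}. The latter article is the closest to ours. It already dispenses with
concavity, but it assumes a vector-valued maximal inequality and is set on spaces of
homogeneous type, where higher moments are not available.

We follow the second route with a different Calder\'on--Zygmund decomposition. Let
$\{\eta_{i,j}\}_j$ be a Whitney partition of unity, with radii $r_{i,j}$, of the set
where the grand maximal function of $f$ exceeds $2^i$. Let $\varphi$ be a fixed mollifier
which reproduces polynomials up to a large degree. Put
\[
R_iu:=\sum_j\left[\eta_{i,j}u-\varphi_{r_{i,j}}*(\eta_{i,j}u)\right].
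\]
Up to normalization, the atoms are
\[
b_{i,j}:=\eta_{i,j}f-\varphi_{r_{i,j}}*(\eta_{i,j}f)-R_{i+1}(\eta_{i,j}f).
\]
Their moments vanish by construction, and their sum telescopes because $R_{i+1}$ is
linear. One Taylor estimate, \eqref{key} below, gives both the boundedness of
$b_{i,j}$ and the convergence of every series involved. The space $X$ plays no part in
the construction.

For the converse, \cite{Z} estimates four terms for atoms. It then splits each molecule
into atoms as in \cite{TW} and estimates four further terms. We instead bound the
maximal function of a molecule directly, prove one inequality, \eqref{level} below, for
the molecules of a fixed height, and sum over the heights. Atoms are a special case.

Several ingredients are borrowed. Decomposing at a level of the grand maximal function
goes back to Fefferman, Rivi\`ere and Sagher \cite{FRS}, and the use of two consecutive
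levels to form an atom is classical \cite{La,St}. Smoothing the bad pieces at their own
scales is a device from weak-type estimates for singular integrals; see C. Fefferman
\cite{F} and Duong and McIntosh \cite{DM}. Sums of mollified Whitney pieces, with
kernels that reproduce polynomials, are essentially Burenkov's mollifiers with variable
step \cite[Chapter 2]{Bu}. The duality step in Section \ref{s4} is that of \cite{SHYY}
and \cite[Lemma 4.8]{Z}. Chebyshev's inequality with exponents on both sides of $1$ is
also used in \cite{Z}; we put it in the form of the summation trick usually attributed
to Bourgain \cite{Bo}.

Section \ref{s2} contains the definitions and the hypotheses on $X$. In Section
\ref{s3} we prove the decomposition theorem and state the reconstruction theorem. In
Section \ref{s4} we prove the latter, for molecules. Section \ref{s5} records two
consequences.

We write $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$. Balls are open, and $cB$ has
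the center of $B$ and $c$ times its radius. The relation $a\ls b$ means $a\le Cb$ with
$C$ depending only on the fixed parameters. We put $\psi_t:=t^{-n}\psi(\cdot/t)$ and
$|\nabla^k\psi|:=\max_{|\alpha|=k}|\partial^\alpha\psi|$. The polynomials of degree at
most $d$ form the space $\cp_d$, and $p'$ is the exponent conjugate to $p$. The index
$i$ runs over $\zz$. For each $i$, the index $j$ runs over an at most countable set,
which may be empty.

\section{Preliminaries}\label{s2}

\subsection{Ball quasi-Banach function spaces}

\begin{definition}
A \emph{ball quasi-Banach function space} is a quasi-Banach space $X$ of measurable
functions on $\rn$, identified when equal almost everywhere, with these properties:
\begin{itemize}
\item[(i)] if $|g|\le|f|$, then $\|g\|_X\le\|f\|_X$;
\item[(ii)] if $0\le f_k\uparrow f$, then $\|f_k\|_X\uparrow\|f\|_X$;
\item[(iii)] $\one_B\in X$ for every ball $B$.
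\end{itemize}
Here $\|f\|_X:=\infty$ for $f\notin X$. If, in addition, $\|\cdot\|_X$ is a norm and
$\int_B|f|\le C_B\|f\|_X$ for every ball $B$, then $X$ is a \emph{ball Banach function
space}.
\end{definition}

For $p\in(0,\infty)$, the \emph{convexification} $X^p$ and the \emph{weak space} $WX$
have the quasi-norms
\[
\|f\|_{X^p}:=\big\||f|^p\big\|_X^{1/p},\qquad
\|f\|_{WX}:=\sup_{\alpha>0}\alpha\big\|\one_{\{|f|>\alpha\}}\big\|_X.
\]
The \emph{associate space} $Y'$ of a ball Banach function space $Y$ has the norm
$\|w\|_{Y'}:=\sup\{\int|gw|:\|g\|_Y\le1\}$. The classical Lorentz--Luxemburg theorem
(\cite[Theorem 71.1]{Za}; see also \cite[Theorem 3.6]{LN}) says that, for every
measurable $g\ge0$,
\begin{equation}\label{dual}
\|g\|_Y=\sup\left\{\int_{\rn}gw:\ w\ge0,\ \|w\|_{Y'}\le1\right\}.
\end{equation}

\subsection{Assumptions on the Hardy--Littlewood maximal operator}

Let $\cm f(x):=\sup_{B\ni x}|B|^{-1}\int_B|f|$, the supremum being over balls, and let
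$\cm^{(\theta)}f:=[\cm(|f|^\theta)]^{1/\theta}$. We use two textbook facts
\cite[Chapters I and II]{St}: $\cm$ is bounded on $L^q(\rn)$ for $q>1$, and
$|\psi_t|*|f|\ls\cm f$ whenever $|\psi|\le(1+|\cdot|)^{-n-1}$.

The next two assumptions are among the hypotheses of \cite[Theorem 4.7]{Z}. We need them
only for the reconstruction.

\begin{assumption}\label{A1}
There is $p_-\in(0,\infty)$ such that, for each $p\in(0,p_-)$ and each
$\gamma\in(1,\infty)$, all sequences of measurable functions satisfy
\begin{equation}\label{fs}
\Big\|\Big[\sum_j(\cm f_j)^\gamma\Big]^{1/\gamma}\Big\|_{X^{1/p}}
\ls\Big\|\Big[\sum_j|f_j|^\gamma\Big]^{1/\gamma}\Big\|_{X^{1/p}}.
\end{equation}
\end{assumption}

In this case we put $\underline p:=\min\{1,p_-\}$ and
$d_X:=\lfloor n(1/\underline p-1)\rfloor$, so that
\begin{equation}\label{dX}
n+d_X+1>n/\underline p.
\end{equation}

\begin{assumption}\label{A2}
There are $r_0\in(0,\underline p)$ and $p_0\in(r_0,\infty)$ such that $X^{1/r_0}$ is a
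ball Banach function space and $\cm^{((p_0/r_0)')}$ is bounded on $(X^{1/r_0})'$.
\end{assumption}

\begin{remark}\label{noone}
If \eqref{fs} holds for a single pair $(p,\gamma)$, then $1\notin X$ (compare
\cite[Lemma 2.14]{SHYY}). Indeed, take $f_j:=\one_{\{2^{j-1}\le|x|<2^j\}}$ for
$j\in\nn$. Then $\cm f_j\ge1/2$ on $B(0,1)$, so the left side of \eqref{fs} is
infinite. The right side is at most $\|1\|_X^p$.
\end{remark}

\subsection{Weak Hardy type spaces}

Fix $N\in\nn$. Let $\cf_N$ consist of those $\psi\in\cs(\rn)$ for which
\[
\sum_{|\alpha|\le N}\sup_{x\in\rn}(1+|x|)^{N+n}|\partial^\alpha\psi(x)|\le1.
\]
The \emph{radial grand maximal function} of $f\in\cs'(\rn)$ is
\[
Mf(x):=\sup\{|f*\psi_t(x)|:\ \psi\in\cf_N,\ t>0\}.
\]
It is lower semicontinuous, being a supremum of continuous functions.

\begin{definition}
The space $WH_X(\rn)$ consists of all $f\in\cs'(\rn)$ with
$\|f\|_{WH_X(\rn)}:=\|Mf\|_{WX}<\infty$.
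\end{definition}

In \cite{Z}, $N$ is taken sufficiently large. Our decomposition holds for every $N$,
and our reconstruction for every $N\ge d_X+1$.

\section{Atomic characterizations}\label{s3}

\begin{definition}
Let $q\in(1,\infty]$ and $d\in\zz_+$. An \emph{$(X,q,d)$-atom} on a ball $B$ is a
function $a$ which vanishes outside $B$ and satisfies
$\|a\|_{L^q}\le|B|^{1/q}/\|\one_B\|_X$ and $\int aP=0$ for all $P\in\cp_d$.
\end{definition}

We begin with the decomposition.

\begin{theorem}\label{dec}
Let $X$ be a ball quasi-Banach function space with $1\notin X$, and let $d\in\zz_+$.
There are constants $A=A(n)$ and $\widetilde A=\widetilde A(n,N,d)$ such that every
$f\in WH_X(\rn)$ can be written as
\[
f=\sum_i\sum_j\lambda_{i,j}a_{i,j}\quad\text{in }\cs'(\rn),\qquad
\lambda_{i,j}:=\widetilde A2^i\|\one_{B_{i,j}}\|_X,
\]
where $a_{i,j}$ is an $(X,\infty,d)$-atom on a ball $B_{i,j}$,
$\sum_j\one_{B_{i,j}}\le A$ for each $i$, and
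\[
\sup_i\Big\|\sum_j\frac{\lambda_{i,j}\one_{B_{i,j}}}{\|\one_{B_{i,j}}\|_X}\Big\|_X
\le A\widetilde A\,\|f\|_{WH_X(\rn)}.
\]
\end{theorem}

This contains \cite[Theorem 4.2]{Z}. That theorem assumes \eqref{fs} with
$(p,\gamma)=(r,1/r)$ for some $r\in(0,1)$, which gives $1\notin X$ by Remark
\ref{noone}. Its other hypotheses are not needed. We deduce Theorem \ref{dec} from a
statement which does not involve $X$.

\begin{proposition}\label{free}
Let $d\in\zz_+$ and $f\in\cs'(\rn)$, and put $\Omega_i:=\{Mf>2^i\}$. Suppose that
$Mf<\infty$ almost everywhere and that $\Omega_i\ne\rn$ for every $i$. Then there are
balls $B_{i,j}$ and functions $b_{i,j}$ such that $f=\sum_i\sum_jb_{i,j}$ in
$\cs'(\rn)$ and
\[
\sum_j\one_{B_{i,j}}\le A\one_{\Omega_i},\qquad
|b_{i,j}|\le\widetilde A2^i\one_{B_{i,j}},\qquad
\int_{\rn}b_{i,j}P=0\quad(P\in\cp_d),
\]
where $A=A(n)$ and $\widetilde A=\widetilde A(n,N,d)$.
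\end{proposition}

The proof uses three lemmas, of which the first two are standard. For a smooth function
$\theta$ and $r>0$, put
\[
[\theta]_r:=\max_{|\alpha|\le N}r^{|\alpha|}\|\partial^\alpha\theta\|_{L^\infty}.
\]

\begin{lemma}\label{bump}
If $u\in\cs'(\rn)$, $\theta\in C_c^\infty(B(x,r))$ and $z\in\rn$, then
\[
|\langle u,\theta\rangle|\ls\Big(1+\frac{|x-z|}{r}\Big)^{n+N}r^n[\theta]_r\,Mu(z).
\]
\end{lemma}

\begin{proof}
Let $t:=r+|x-z|$ and $\psi(y):=\theta(z-ty)$. Then $\psi$ is supported in $B(0,1)$, its
derivatives of order at most $N$ are bounded by $(t/r)^N[\theta]_r$, and
$\langle u,\theta\rangle=t^n\,u*\psi_t(z)$.
\end{proof}

\begin{lemma}[Whitney]\label{whitney}
Let $\Omega\subsetneq\rn$ be open and $\rho(x):=\operatorname{dist}(x,\rn\setminus\Omega)$.
There are at most countably many balls $V_j=B(x_j,r_j)$, with $x_j\in\Omega$ and
$r_j=\rho(x_j)/20$, and functions $\eta_j\in C_c^\infty(V_j)$ such that
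\begin{itemize}
\item[\rm(i)] for each $x\in\Omega$, the ball $B(x,\rho(x)/2)$ meets at most $A=A(n)$
of the balls $10V_j$; in particular, $\sum_j\one_{10V_j}\le A\one_\Omega$;
\item[\rm(ii)] $\sum_j\eta_j=\one_\Omega$ and $[\eta_j]_{r_j}\ls1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\rho$ is $1$-Lipschitz, $1/3\le\rho(x)/\rho(y)\le3$ whenever $B(x,\rho(x)/2)$
meets $B(y,\rho(y)/2)$. Let $\{x_j\}$ be the centers of a maximal disjoint subfamily of
$\{B(x,\rho(x)/160)\}_{x\in\Omega}$. A comparison of volumes gives (i), and maximality
shows that the balls $\frac12V_j$ cover $\Omega$. Fix $0\le\chi\in C_c^\infty(B(0,1))$
with $\chi=1$ on $B(0,1/2)$. Put $\chi_j:=\chi((\cdot-x_j)/r_j)$ and
$\eta_j:=\chi_j/\sum_k\chi_k$ on $\Omega$. On $V_j$ the denominator is at least $1$ and
has at most $A$ nonzero terms, each with $r_k\ge r_j/3$. This gives (ii).
\end{proof}

Proposition \ref{free} becomes stronger as $d$ increases, so in proving it we assume that
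\[
d\ge n+N.
\]
Fix an even $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi P=P(0)$ for all
$P\in\cp_d$. (Take the even part of $\chi Q$, where $Q\in\cp_d$ represents the
functional $P\mapsto P(0)$ in the inner product of $L^2(\chi\,dx)$.) Then
$\varphi_t*P=P$ for all $P\in\cp_d$ and $t>0$. For $\Omega$ as in Lemma \ref{whitney}
and $u\in\cs'(\rn)$, define
\[
G_ju:=\varphi_{r_j}*(\eta_ju),\qquad D_ju:=\eta_ju-G_ju.
\]
Both have compact support in $2V_j$, and
\begin{equation}\label{adj}
\langle D_ju,\zeta\rangle=\big\langle u,\eta_j(\zeta-\varphi_{r_j}*\zeta)\big\rangle
\qquad(\zeta\in C^\infty(\rn)).
\end{equation}
In particular, $D_ju$ annihilates $\cp_d$. For $\zeta\in\cs(\rn)$ and $z\in\rn$, put
\[
\zeta_z^*(y):=\sup\big\{|w-z|^{d+1}|\nabla^{d+1}\zeta(w)|:\ |w-z|\ge|y-z|/2\big\}.
\]
This function does not depend on $\Omega$. It decreases rapidly, and
$\zeta\mapsto\|\zeta_z^*\|_{L^1}$ is a continuous seminorm on $\cs(\rn)$.

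\begin{lemma}\label{cz}
Let $\Omega\subsetneq\rn$ be open, and let $u\in\cs'(\rn)$ satisfy
$Mu\le\lambda<\infty$ outside $\Omega$.
\begin{itemize}
\item[\rm(i)] For all $z\notin\Omega$, all $\zeta\in\cs(\rn)$ and all $j$,
\begin{equation}\label{key}
|\langle D_ju,\zeta\rangle|\ls Mu(z)\int_{V_j}\zeta_z^*.
\end{equation}
Hence $Ru:=\sum_jD_ju$ converges in $\cs'(\rn)$, absolutely on each test function, and
\begin{equation}\label{keysum}
|\langle Ru,\zeta\rangle|\ls Mu(z)\int_\Omega\zeta_z^*.
\end{equation}
\item[\rm(ii)] $\|G_ju\|_{L^\infty}\ls\lambda$ for all $j$, and
$\|u-Ru\|_{L^\infty}\ls\lambda$.
\end{itemize}
The implicit constants depend only on $n$, $N$ and $d$.
\end{lemma}

\begin{proof}
(i) Write $r:=r_j$, $\delta:=|x_j-z|\ge20r$ and $K:=\sup_{2V_j}|\nabla^{d+1}\zeta|$.
Let $h$ be $\zeta$ minus its Taylor polynomial of degree $d$ at $x_j$. Then
$r^{|\alpha|}|\partial^\alpha h|\ls r^{d+1}K$ on $2V_j$ for $|\alpha|\le N$. The function
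$\zeta-\varphi_r*\zeta=h-\varphi_r*h$ therefore satisfies the same bounds on $V_j$. By
\eqref{adj}, Lemma \ref{bump} and $n+N\le d+1$,
\[
|\langle D_ju,\zeta\rangle|\ls(\delta/r)^{n+N}r^{n+d+1}K\,Mu(z)
\le r^n\delta^{d+1}K\,Mu(z).
\]
Every $w\in2V_j$ satisfies $0.9\,\delta\le|w-z|\le1.1\,\delta$. Hence
$\delta^{d+1}K\ls\zeta_z^*(y)$ for all $y\in V_j$, which proves \eqref{key}. Summing
over $j$ with Lemma \ref{whitney}(i) gives the rest of (i).

(ii) We have $G_ju(x)=\langle u,\eta_j\varphi_{r_j}(x-\cdot)\rangle$ and
$[\eta_j\varphi_{r_j}(x-\cdot)]_{r_j}\ls r_j^{-n}$. Lemma \ref{bump}, applied with a point
$z\notin\Omega$ such that $|x_j-z|=20r_j$, gives $|G_ju(x)|\ls\lambda$.

Let $g:=u-Ru$. On $\Omega$, the distribution $g$ equals the locally finite sum
$\sum_jG_ju$, which is bounded by $C\lambda$. Fix $x\in\rn$ and $t>0$, and put
$\zeta:=\varphi_t(x-\cdot)$. If $B(x,t)\subset\Omega$, it follows that
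$|\langle g,\zeta\rangle|\ls\lambda$. Otherwise, choose $z\in B(x,t)\setminus\Omega$.
Then $|\langle u,\zeta\rangle|\ls\lambda$ by Lemma \ref{bump}. Since $\zeta$ is supported
in $B(z,2t)$, we have $\zeta_z^*\ls t^{-n}\one_{B(z,4t)}$, and so
$|\langle Ru,\zeta\rangle|\ls\lambda$ by \eqref{keysum}.

Thus $\|g*\varphi_t\|_{L^\infty}\ls\lambda$ for every $t$. Letting $t\to0$ gives
$|\langle g,\phi\rangle|\ls\lambda\|\phi\|_{L^1}$ for all $\phi\in\cs(\rn)$. This means
that $g$ is a function with $\|g\|_{L^\infty}\ls\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Apply the constructions above to each $\Omega_i$, and denote the resulting objects by
$\rho_i$, $V_{i,j}=B(x_{i,j},r_{i,j})$, $\eta_{i,j}$, $G_{i,j}$, $D_{i,j}$ and $R_i$. Put
$B_{i,j}:=10V_{i,j}$ and $f_{i,j}:=\eta_{i,j}f$. Lemma \ref{whitney}(i) gives the
required bound on $\sum_j\one_{B_{i,j}}$.

\emph{Size.} We first check that
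\begin{equation}\label{loc}
Mf_{i,j}\ls2^i\quad\text{outside }\Omega_{i+1}.
\end{equation}
Let $z\notin\Omega_{i+1}$, $\psi\in\cf_N$ and $t>0$. If $t\le r_{i,j}$, then
$\widetilde\psi(y):=\eta_{i,j}(z-ty)\psi(y)$ lies in $C\cf_N$, so
$|f_{i,j}*\psi_t(z)|=|f*\widetilde\psi_t(z)|\ls Mf(z)\le2^{i+1}$. If $t>r_{i,j}$, then
$\theta:=\eta_{i,j}\psi_t(z-\cdot)$ satisfies $[\theta]_{r_{i,j}}\ls r_{i,j}^{-n}$. Lemma
\ref{bump}, applied with a point of $\rn\setminus\Omega_i$ nearest to $x_{i,j}$, gives
$|f_{i,j}*\psi_t(z)|=|\langle f,\theta\rangle|\ls2^i$. This proves \eqref{loc}.

Lemma \ref{cz} therefore applies to $f_{i,j}$ and $\Omega_{i+1}$, as well as to $f$ and
$\Omega_i$. Define
\begin{equation}\label{atom}
b_{i,j}:=(f_{i,j}-R_{i+1}f_{i,j})-G_{i,j}f=D_{i,j}f-\sum_kD_{i+1,k}f_{i,j}.
\end{equation}
The first expression and Lemma \ref{cz}(ii) show that $\|b_{i,j}\|_{L^\infty}\ls2^i$.

\emph{Support and moments.} If $D_{i+1,k}f_{i,j}\ne0$, then $V_{i+1,k}$ meets $V_{i,j}$.
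Since $\rho_{i+1}\le\rho_i$, this implies
\[
20r_{i+1,k}\le\rho_i(x_{i+1,k})\le21r_{i,j}+r_{i+1,k}.
\]
Hence $r_{i+1,k}\le2r_{i,j}$ and $2V_{i+1,k}\subset7V_{i,j}$. So every term in the second
expression in \eqref{atom} is supported in $7V_{i,j}$ and annihilates $\cp_d$. It follows
that $b_{i,j}$ vanishes outside $B_{i,j}$. Testing \eqref{atom} against a function in
$C_c^\infty(\rn)$ which equals $P\in\cp_d$ on $B_{i,j}$ gives $\int b_{i,j}P=0$.

\emph{Summation.} The ball $V_{i+1,k}$ lies in $B(x_{i+1,k},\rho_i(x_{i+1,k})/2)$, so it
meets at most $A$ of the balls $V_{i,j}$. Therefore
$D_{i+1,k}f=\sum_jD_{i+1,k}f_{i,j}$, with at most $A$ nonzero terms. For
$\zeta\in\cs(\rn)$ and $z\notin\Omega_{i+1}$, \eqref{key} and \eqref{loc} now give
\[
\sum_k\sum_j|\langle D_{i+1,k}f_{i,j},\zeta\rangle|
\ls2^i\sum_k\int_{V_{i+1,k}}\zeta_z^*<\infty.
\]
We may thus sum \eqref{atom} over $j$ and interchange the two sums. The result is
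$\sum_jb_{i,j}=R_if-R_{i+1}f$, and hence
\[
\sum_{i=l}^{m-1}\sum_jb_{i,j}=R_lf-R_mf\qquad(l<m).
\]
By Lemma \ref{cz}(ii), $\|f-R_lf\|_{L^\infty}\ls2^l\to0$ as $l\to-\infty$. Finally, fix
$z\notin\Omega_0$. For $m\ge0$, \eqref{keysum} gives
$|\langle R_mf,\zeta\rangle|\ls\int_{\Omega_m}\zeta_z^*$. This tends to $0$ as
$m\to\infty$, because the sets $\Omega_m$ decrease to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
By definition, $\|\one_{\Omega_i}\|_X\le2^{-i}\|f\|_{WH_X(\rn)}$ for every $i$. Since
$1\notin X$, no $\Omega_i$ equals $\rn$. Letting $i\to\infty$ shows that $\{Mf=\infty\}$
is a null set. Apply Proposition \ref{free} and put $a_{i,j}:=b_{i,j}/\lambda_{i,j}$.
These are $(X,\infty,d)$-atoms, and
\[
\widetilde A2^i\Big\|\sum_j\one_{B_{i,j}}\Big\|_X
\le A\widetilde A2^i\|\one_{\Omega_i}\|_X\le A\widetilde A\|f\|_{WH_X(\rn)}.\qedhere
\]
\end{proof}

\begin{remark}
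The series above is summed first in $j$ and then in $i$. Under the hypotheses of
\cite[Theorem 4.2]{Z}, the order can be made irrelevant. Indeed, $\cm$ is then bounded on
some $X^{1/p}$, and we may carry out the construction with $d+1\ge2n/p$. Fix
$z\notin\Omega_0$ and $\zeta\in\cs(\rn)$, and let constants depend also on $f$, $z$ and
$\zeta$. For $i<0$ we have $\sum_j|\langle b_{i,j},\zeta\rangle|\ls2^i$. For $i\ge0$, put
$\kappa:=r_{i,j}/(1+|x_{i,j}-z|)\le1$. Since $\cm\one_{V_{i,j}}\gtrsim\kappa^n$ on
$B(z,1)$, we get $\kappa^{n/p}\ls\|\one_{V_{i,j}}\|_X\ls2^{-i}$, and so
$\kappa^{d+1}\ls4^{-i}$. Moreover, $|y-z|$ is comparable to $|x_{i,j}-z|$ for
$y\in B_{i,j}$. The vanishing moments now give
\[
|\langle b_{i,j},\zeta\rangle|\ls2^ir_{i,j}^{d+1}|B_{i,j}|\sup_{B_{i,j}}|\nabla^{d+1}\zeta|
\ls2^{-i}\int_{B_{i,j}}\frac{dy}{(1+|y-z|)^{n+1}}.
\]
Hence $\sum_{i,j}|\langle b_{i,j},\zeta\rangle|<\infty$.
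\end{remark}

The converse reads as follows. It contains \cite[Theorem 4.7]{Z}.

\begin{theorem}\label{rec}
Let $X$ be a ball quasi-Banach function space satisfying Assumptions \ref{A1} and
\ref{A2}. Let $d\ge d_X$ and $N\ge d_X+1$ be integers, and let
$q\in(\max\{1,p_0\},\infty]$, $c\in(0,1]$ and $A,\widetilde A\in(0,\infty)$. Let
$a_{i,j}$ be $(X,q,d)$-atoms on balls $B_{i,j}$ such that $\sum_j\one_{cB_{i,j}}\le A$
for each $i$, and put $\lambda_{i,j}:=\widetilde A2^i\|\one_{B_{i,j}}\|_X$. If
$f=\sum_i\sum_j\lambda_{i,j}a_{i,j}$ in $\cs'(\rn)$, then
\begin{equation}\label{recest}
\|f\|_{WH_X(\rn)}\ls
\sup_i\Big\|\sum_j\frac{\lambda_{i,j}\one_{B_{i,j}}}{\|\one_{B_{i,j}}\|_X}\Big\|_X.
\end{equation}
The implicit constant is independent of the atoms, the balls and $\widetilde A$.
\end{theorem}

We obtain it in the next section as a special case of Theorem \ref{mol}.

\section{Molecular characterizations}\label{s4}

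For a ball $B$, put $S_0(B):=B$ and $S_k(B):=2^kB\setminus2^{k-1}B$ for $k\in\nn$.

\begin{definition}
Let $q\in(1,\infty]$, $d\in\zz_+$ and $\epsilon>0$. An
\emph{$(X,q,d,\epsilon)$-molecule} associated with a ball $B$ is a function $m$ such that
$\int mP=0$ for all $P\in\cp_d$ and
\[
\|m\|_{L^q(S_k(B))}\le2^{-k\epsilon}|S_k(B)|^{1/q}\|\one_B\|_X^{-1}\qquad(k\in\zz_+).
\]
\end{definition}

An $(X,q,d)$-atom is an $(X,q,d,\epsilon)$-molecule for every $\epsilon$. Hence Theorem
\ref{dec} contains the molecular decomposition \cite[Theorem 5.2]{Z}, and the following
theorem contains Theorem \ref{rec}.

\begin{theorem}\label{mol}
Theorem \ref{rec} holds when each $a_{i,j}$ is only an $(X,q,d,\epsilon)$-molecule
associated with $B_{i,j}$, for a fixed $\epsilon>\max\{n+d_X+1,\,n/r_0\}$.
\end{theorem}

\begin{remark}
This also contains \cite[Theorem 5.3]{Z}. There, Assumption \ref{A1} holds, and
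Assumption \ref{A2} holds for all $r_0\in(0,\underline p)$ and all $p_0>p_+$, where
$p_+\ge p_-$ is fixed. Moreover, $q>\max\{1,p_+\}$ and $\epsilon>n+d+1$. By \eqref{dX},
one can choose $r_0\in(n/(n+d_X+1),\underline p)$ and $p_0\in(p_+,q)$, and then Theorem
\ref{mol} applies.
\end{remark}

Two lemmas are needed. The first concerns a single molecule.

\begin{lemma}\label{single}
Let $q\in(1,\infty)$, $N\ge d+1$, $\epsilon>n+d+1$ and $\beta\in(n,\epsilon)$. Suppose
that $m/\|\one_B\|_X$ is an $(X,q,d,\epsilon)$-molecule associated with $B$. Then there
is a function $H\ge0$ such that
\[
Mm\ls(\cm\one_B)^{(n+d+1)/n}+H,\qquad
\|H\|_{L^q(S_k(B))}\ls2^{-k\beta}|2^kB|^{1/q}\quad(k\in\zz_+).
\]
\end{lemma}

\begin{proof}
The conditions on $m$ do not involve $X$, so after a translation and a dilation we may
take $B=B(0,1)$. Put
\[
\sigma:=\beta-n/q>0,\qquad h:=(1+|\cdot|)^\sigma|m|,\qquad H:=(1+|\cdot|)^{-\sigma}\cm h.
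\]
Summing over the sets $S_k(B)$ gives
\[
\|h\|_{L^q}^q\ls\sum_{k\ge0}2^{kq(\beta-\epsilon)}\ls1,\qquad
\int_{\rn}|y|^{d+1}|m(y)|\,dy\ls\sum_{k\ge0}2^{k(n+d+1-\epsilon)}\ls1.
\]
Since $\cm$ is bounded on $L^q(\rn)$, we get $\|H\|_{L^q(S_k(B))}\ls2^{-k\sigma}$, which
is the required bound on $H$.

Let $\psi\in\cf_N$ and $t>0$. If $|x|\le1$, then $|m*\psi_t(x)|\ls\cm h(x)\ls H(x)$.
Suppose that $|x|>1$, and let $P$ be the Taylor polynomial of degree $d$ at $0$ of
$y\mapsto\psi_t(x-y)$. We have $|\partial^\alpha\psi_t(w)|\le|w|^{-n-|\alpha|}$ for
$|\alpha|\le d+1$. Using Taylor's theorem when $|y|\le|x|/2$, and bounding each term of
$P$ when $|y|>|x|/2$, we find that
\[
|\psi_t(x-y)-P(y)|\ls\frac{|y|^{d+1}}{|x|^{n+d+1}}+|\psi_t(x-y)|\,\one_{\{|y|>|x|/2\}}.
\]
Now $\int mP=0$, and $|m(y)|\ls(1+|x|)^{-\sigma}h(y)$ when $|y|>|x|/2$. Hence
$|m*\psi_t(x)|\ls|x|^{-n-d-1}+H(x)$. It remains to note that $|x|^{-n}\ls\cm\one_B(x)$.
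\end{proof}

The second lemma sums over the heights.

\begin{lemma}\label{sum}
Let $X^{1/r_0}$ be a ball Banach function space, $\tau\in(0,1)$ and $\Lambda\ge0$.
Suppose that measurable functions $F_i\ge0$ satisfy $\|F_i^s\|_X\le2^{-i}\Lambda$ for all
$i\in\zz$ and both $s=1\pm\tau$. Then $\|\sum_i2^iF_i\|_{WX}\ls\Lambda$.
\end{lemma}

\begin{proof}
Put $K:=\sum_{l\in\zz}2^{-\tau|l|/4}$ and fix $k\in\zz$. The set
$E:=\{\sum_i2^iF_i>K2^k\}$ is covered by the sets
$E_l:=\{F_{k+l}>2^{-l-\tau|l|/4}\}$, $l\in\zz$. Take $s=1-\tau$ if $l\ge0$ and $s=1+\tau$
if $l<0$. Chebyshev's inequality gives
\[
\|\one_{E_l}\|_X\le2^{s(l+\tau|l|/4)}2^{-k-l}\Lambda\le2^{-\tau|l|/2}2^{-k}\Lambda.
\]
By the triangle inequality in $X^{1/r_0}$,
$\|\one_E\|_X^{r_0}\le\sum_l\|\one_{E_l}\|_X^{r_0}\ls(2^{-k}\Lambda)^{r_0}$. This
suffices, since every $\alpha>0$ lies in some interval $[K2^k,K2^{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mol}]
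A molecule remains a molecule when $d$ or $q$ is lowered, so we may assume that $d=d_X$
and $q<\infty$. Put $\gamma:=(n+d+1)/n$ and fix $\beta\in(n/r_0,\epsilon)$. The
inequalities
\begin{equation}\label{four}
s\gamma p_->1,\qquad sp_0<q,\qquad s\beta r_0>n,\qquad sr_0<1
\end{equation}
hold for $s=1$, the first by \eqref{dX}. Hence they hold for $s=1\pm\tau$ with some
$\tau\in(0,1)$. Put
\[
m_{i,j}:=\|\one_{B_{i,j}}\|_X\,a_{i,j},\qquad F_i:=\sum_jMm_{i,j},\qquad
U_i:=\bigcup_jB_{i,j}.
\]
Convergence in $\cs'(\rn)$ gives $Mf\le\widetilde A\sum_i2^iF_i$, and the right side of
\eqref{recest} is at least $\widetilde A\sup_i2^i\|\one_{U_i}\|_X$. By Lemma \ref{sum},
it is therefore enough to prove that
\begin{equation}\label{level}
\|F_i^s\|_X\ls\|\one_{U_i}\|_X\qquad(i\in\zz,\ s=1\pm\tau).
\end{equation}

Fix $i$ and drop it from the notation. Since $\cm\one_B\ls\cm\one_{cB}$ for every ball
$B$, Lemma \ref{single} gives
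\[
F\ls\sum_j(\cm\one_{cB_j})^\gamma+\sum_jH_j.
\]
For the first sum, \eqref{fs} with $p=1/(s\gamma)<p_-$ yields
\[
\Big\|\Big[\sum_j(\cm\one_{cB_j})^\gamma\Big]^s\Big\|_X
\ls\Big\|\Big[\sum_j\one_{cB_j}\Big]^s\Big\|_X\le A^s\|\one_U\|_X.
\]
For the second sum, let $Y:=X^{1/r_0}$, take $w\ge0$ with $\|w\|_{Y'}\le1$, and put
$v:=\cm^{((p_0/r_0)')}w$. By Assumption \ref{A2}, $\|v\|_{Y'}\ls1$. Since $sp_0<q$, we have
$\int_{S_k(B_j)}H_j^{sp_0}\ls2^{-k\beta sp_0}|2^kB_j|$. H\"older's inequality with
exponent $p_0/r_0$ on each $S_k(B_j)$, followed by $s\beta r_0>n$, gives
\[
\int_{\rn}H_j^{sr_0}w\ls\sum_{k\ge0}2^{-k\beta sr_0}|2^kB_j|\inf_{B_j}v\ls\int_{cB_j}v.
\]
Since $sr_0<1$, it follows that
\[
\int_{\rn}\Big[\sum_jH_j\Big]^{sr_0}w\le\sum_j\int_{\rn}H_j^{sr_0}w
\ls\int_Uv\ls\|\one_U\|_Y.
\]
By \eqref{dual}, $\|[\sum_jH_j]^{sr_0}\|_Y\ls\|\one_U\|_Y$. This is the same as
$\|[\sum_jH_j]^s\|_X\ls\|\one_U\|_X$. We have proved \eqref{level}, and with it Theorems
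\ref{mol} and \ref{rec}.
\end{proof}

\section{Applications}\label{s5}

The two directions combine to give the characterization. They also show that the space
is independent of $N$, without any comparison of maximal functions.

\begin{corollary}
Let $X$, $d$, $N$ and $q$ be as in Theorem \ref{rec}, let $c=1$, and let $A$ be as in
Theorem \ref{dec}. For $f\in\cs'(\rn)$, the quantity $\|f\|_{WH_X(\rn)}$ is equivalent to
the infimum of the right side of \eqref{recest} over all $\widetilde A$ and all
representations of $f$ as in Theorem \ref{rec}. The same holds for the molecules of
Theorem \ref{mol}. In particular, $WH_X(\rn)$ is the same space, with equivalent
quasi-norms, for all $N\ge d_X+1$.
\end{corollary}

\begin{proof}
By Remark \ref{noone}, Theorem \ref{dec} applies, and its atoms are $(X,q,d)$-atoms.
This bounds the infimum from above. Theorems \ref{rec} and \ref{mol} bound it from below.
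The infimum does not involve $N$.
\end{proof}

The same atoms also serve for the strong spaces.

\begin{corollary}
Let $X$ be a ball quasi-Banach function space with $1\notin X$, and let $f\in\cs'(\rn)$
satisfy $Mf\in X$. For every $s\in(0,\infty)$, the decomposition constructed for Theorem
\ref{dec} satisfies
\[
\Big\|\Big\{\sum_{i,j}\Big[\frac{\lambda_{i,j}\one_{B_{i,j}}}
{\|\one_{B_{i,j}}\|_X}\Big]^s\Big\}^{1/s}\Big\|_X\ls\|Mf\|_X.
\]
\end{corollary}

\begin{proof}
We have $X\subset WX$, and Proposition \ref{free} gives
$\sum_{i,j}2^{is}\one_{B_{i,j}}\le A\sum_i2^{is}\one_{\Omega_i}\ls(Mf)^s$.
\end{proof}

For $X=L^p(\rn)$ and $s=p\le1$, this is the theorem of Coifman \cite{Co} and Latter
\cite{La}.

\end{document}
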